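# Untwisted logarithmic syntomic Chern classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nizioł constructed Chern classes from the $K$-theory of the complement of a divisor in a semistable scheme to log syntomic cohomology, at the cost of multiplying the $i$-th class by $p^{mi}$ for a large $m$. We remove this factor, prove that the classes are unique, and extend them to log regular schemes. We also construct them in the prismatic version of syntomic cohomology. They satisfy Riemann–Roch along the boundary with no auxiliary constants. The main tool is an unstable universal property of the $K$-theory of the interior of a log regular scheme.

## 1. Introduction

Schemes are noetherian, separated and of finite dimension. Fix a prime $p$, a perfect field $k$ of characteristic $p$, and $W=W(k)$. For a log regular fs log scheme $Y$, write $\underline Y$ for the underlying scheme, $Y^\circ$ for the open set where the log structure is trivial, and $Y_n$ for the reduction modulo $p^n$. The basic example is a regular scheme with a normal crossings divisor $\partial Y$, where $Y^\circ=\underline Y\setminus\partial Y$.

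We treat two settings, each consisting of a category $\mathcal C$ and complexes $E(i)$.

* **(FM)** $\mathcal C$ consists of the log regular schemes that are flat and of finite type over $W$, and
$$E(i)(Y)=S'_n(i)(Y)=\operatorname{fib}\big(p^i-\varphi:F^iR\Gamma_{\rm cr}(Y_n)\to R\Gamma_{\rm cr}(Y_n)\big).$$
This is the Fontaine–Messing complex used in [N].
* **(Pr)** $\mathcal C$ consists of all log regular schemes, and $E(i)$ is the log prismatic syntomic complex $\mathbb Z_p(i)$ of the $p$-adic completion [BLPØ], or its reduction modulo $p^n$.

### Previous results

For trivial log structure, Chern classes are known in both settings; see [N, §5.1] and [BL, §9]. Somekawa [So] treated the removal of one irreducible divisor. Sato [Sa] and Asakura–Sato [AS] constructed Chern classes in $p$-adic étale Tate twists and proved Riemann–Roch theorems without homotopy invariance.

The best result I know on integral logarithmic syntomic Chern classes is Nizioł's [N, Theorem 1.1]. Let $X$ be semistable over a finite extension of $W$, with horizontal divisor $D$. For $m$ at least a constant coming from the Colmez–Nizioł comparison theorem, she constructs classes
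$$K_j(X\setminus D;\mathbb Z/p^n)\to H^{2i-j}(X,S'_n(i)).$$
For $D=\emptyset$ they are $p^{mi}$ times the classical classes, so they vanish when $n\le mi$. The period map sends them to $p^{(m+1)i}$ times the étale classes, and the Gysin compatibility holds after multiplying by further powers of $p$. For $i\le p-2$ she needs no constants.

Later work is mainly about traces and other stable operations. Park [Pa, Theorems E and F] recovered $K(Y^\circ)$ from the $K$-theory of toric modifications when $Y$ is a regular scheme with a strict normal crossings divisor, and deduced a log cyclotomic trace; see also [Lu]. Chen [Ch] proved that maps between effective logarithmic motivic spectra, on smooth pairs over a base, are the same as maps between their restrictions to ordinary schemes. (See also the very recent [MS], which I have not compared in detail.) Gysin triangles in setting (Pr) for smooth pairs are constructed in [BLMP], and a rational Hyodo–Kato Chern character in [BLMP2].

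### New results

Chern classes are not additive, so they are maps of spaces and not of spectra. Let $K$ be connective $K$-theory of perfect complexes, and put
$$\mathcal K(Y)=\Omega^\infty K(\underline Y),\qquad \mathcal K^\circ(Y)=\Omega^\infty K(Y^\circ).$$

A *Gysin datum* $(Y,Z)$ consists of $Y\in\mathcal C$ with $\underline Y$ regular, and a regular divisor $\iota:Z\to\underline Y$ such that $\partial Y+Z$ is a reduced normal crossings divisor. We give $Z$ the boundary $Z\cap\partial Y$, and write $Y\langle Z\rangle$ for $\underline Y$ with boundary $\partial Y+Z$.

In (FM) we require, as in [N, §6], that the datum is semistable and $Z$ is horizontal. We put $E^+(i-1)=\operatorname{fib}(p^i-p\varphi:F^{i-1}R\Gamma_{\rm cr}\to R\Gamma_{\rm cr})$, and let $\omega:E(i-1)\to E^+(i-1)$ be induced by $(1,p)$. In (Pr) there is no further condition, so $Z$ may be vertical, and we put $E^+=E$ and $\omega=\mathrm{id}$.

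If $\mathcal L$ is a line bundle with first Chern class $\xi$, the usual formulas give
$$c_i\big((1-[\mathcal L^{-1}])\,y\big)=\xi\cdot P_i(y;\xi).$$
Here $P_i(y;\xi)$ is Jouanolou's polynomial [Jo] in $\xi,c_1(y),\dots,c_{i-1}(y)$. Its coefficients are integers depending on the rank of $y$.

**Theorem 1.** *In both settings, for $i\ge1$, there are pointed maps of presheaves $c_i:\mathcal K^\circ\to\Omega^\infty(E(i)[2i])$ on $\mathcal C$, compatible as $n$ varies. They give functorial classes*
$$c_{i,j}:K_j(Y^\circ)\to H^{2i-j}(Y,E(i))\quad(j\ge0)$$
*and, for the theories modulo $p^n$, classes $\bar c_{i,j}$ on $K_j(Y^\circ;\mathbb Z/p^n)$ for $j\ge 2$. They have the following properties.*

**(a)** *The composite of $c_i$ with $\mathcal K\to\mathcal K^\circ$ is the classical Chern class, with no factor. This determines $c_i$ up to homotopy.*

**(b)** *The usual universal formulas for sums, products and $\lambda$-operations hold.*

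**(c)** *In (FM), the Fontaine–Messing period map satisfies $\alpha_i\circ c_i=p^ic_i^{\text{ét}}$ in the cohomology of $p$-adic nearby cycles. For proper $Y$ this is the étale cohomology of $Y^\circ[1/p]$.*

**(d)** *For every Gysin datum, $c_i$ maps the localization sequence to the Gysin sequence:*
$$\begin{array}{ccccc}
\mathcal K^\circ(Z)&\xrightarrow{\ \iota_*\ }&\mathcal K^\circ(Y)&\to&\mathcal K^\circ(Y\langle Z\rangle)\\
\downarrow{\scriptstyle\omega P_i(-;\nu)}&&\downarrow{\scriptstyle c_i}&&\downarrow{\scriptstyle c_i}\\
\Omega^\infty E^+(i-1)(Z)[2i-2]&\xrightarrow{\ \iota_!\ }&\Omega^\infty E(i)(Y)[2i]&\to&\Omega^\infty E(i)(Y\langle Z\rangle)[2i].
\end{array}$$
*Here $\nu$ is the first Chern class of the normal bundle of $Z$. In particular, for $y\in K_j(Z^\circ)$ and $j\ge1$,*
$$c_{i,j}(\iota_*y)=-\,\iota_!\,\omega\sum_{a=1}^{i-1}\binom{i-1}{a-1}\nu^{\,i-1-a}\,c_{a,j}(y).\tag{1}$$

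The factor $p^i$ in (c) comes from the normalization of $\alpha_i$ and is already present for the classical classes. Restricting from $X\setminus D$ to $Y^\circ$, we therefore obtain **the statement of [N, Theorem 1.1] with $m=0$**, for all $p$, $n$, $i$ and all ramification indices. Uniqueness, the extension to log regular schemes, and setting (Pr) go beyond that statement.

In §2 we define *elementary maps*: log blow-ups and certain families of rational curves. A presheaf is *invariant* if it sends elementary maps to equivalences.

**Theorem 2.** *Let $\mathcal C$ be a full subcategory of the log regular schemes over a base scheme, containing the source of every elementary map whose target it contains. For every invariant presheaf of spaces $E$ on $\mathcal C$ and every $m\ge1$, restriction is an equivalence*
$$\operatorname{Map}((\mathcal K^\circ)^m,E)\xrightarrow{\ \sim\ }\operatorname{Map}(\mathcal K^m,E).$$

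Unlike Chen's theorem, this applies to non-additive operations, and it assumes neither smoothness over a base nor descent. It follows from a colimit formula for $K(Y^\circ)$ in the spirit of Park's, with a different index category and an independent proof. We use neither the Beilinson–Lichtenbaum theorem nor the Colmez–Nizioł comparison theorem.

We work with $\infty$-categories, and bound cardinalities so that all index categories are small.

## 2. Elementary maps

We use the following standard facts about a log regular $Y$; see [Ka, §§2, 4, 6, 8, 11] and [N2, §§2, 4, 5].

* **(R1)** $\underline Y$ is normal and Cohen–Macaulay, and $Y^\circ$ is dense and regular. A morphism of log regular schemes is a morphism of schemes preserving the interiors. An fs log scheme that is log smooth over $Y$ is log regular.
* **(R2)** A log blow-up $f:Y'\to Y$ is proper, log étale and an isomorphism over $Y^\circ$, and $Rf_*\mathcal O=\mathcal O$. Log blow-ups are stable under base change. After finitely many of them, $Y$ becomes an *snc pair*: a regular scheme with a strict normal crossings divisor.
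* **(R3)** Étale locally at a point $y$ there is a chart by the monoid $P=(M/\mathcal O^\times)_{\bar y}$. Let $\mathfrak p$ be the ideal generated by $P\setminus\{0\}$. For any fs log scheme, $\dim\mathcal O_y\le\dim\mathcal O_y/\mathfrak p+\operatorname{rk}P^{\rm gp}$. Log regularity means that equality holds and $\mathcal O_y/\mathfrak p$ is regular. In that case $\mathcal O_y$ is Tor-independent over $\mathbb Z[P]$ from $\mathbb Z[P]/\mathfrak p$, and from $\mathbb Z[Q]$ for fs monoids $P\subset Q\subset P^{\rm gp}$.

Let $\operatorname{Div}(Y)$ be the monoid of effective Cartier divisors on $\underline Y$ disjoint from $Y^\circ$. It is contravariant in $Y$. For $D\in\operatorname{Div}(Y)$, let
$$\pi:C(Y,D)\to Y$$
be the blow-up of $\underline Y\times\mathbb P^1$ along $D\times\{0\}$, with interior $Y^\circ\times\mathbb A^1$. Write $\pi^*D=D'+D''$, where $D'$ is the exceptional divisor.

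If $D=(t)$ and $s$ is the coordinate on $\mathbb P^1$, there are three charts:

| Chart | Log structure | $D'$ | $D''$ |
|---|---|---|---|
| $\{sv=t\}$ | base change of the diagonal $\mathbb N\to\mathbb N^2$ | $(s)$ | $(v)$ |
| $Y\times\mathbb A^1$, coordinate $s/t$ | pulled back from $Y$ | $(t)$ | $0$ |
| $Y\times\mathbb A^1$, coordinate $1/s$ | pulled back, plus $s=\infty$ | $0$ | $(t)$ |

Thus $\pi$ is log smooth and integral, and is a proper flat family of connected nodal curves of genus zero. Its formation commutes with base change. It has natural sections $\sigma_0=\{s/t=0\}$ and $\sigma_1=\{s=1\}$, with
$$\sigma_0^*(D',D'')=(D,0),\qquad\sigma_1^*(D',D'')=(0,D).\tag{2}$$
For $D=0$ we get $Y\times\square$, where $\square=(\mathbb P^1,\infty)$.

An **elementary map** is a log blow-up or a map $C(Y,D)\to Y$. These maps are stable under base change. The presheaf $K(Y^\circ)$ is invariant, by homotopy invariance of $K$-theory for regular schemes.

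Let $A_Y$ be the full subcategory of log regular schemes over $Y$ spanned by finite composites of elementary maps. It has finite products, so $A_Y^{\rm op}$ is sifted. For any class of maps stable under base change, Hoyois [Ho, Proposition 3.4] computes the left adjoint $L$ to the inclusion of invariant presheaves as
$$LF(Y)=\operatorname*{colim}_{Y'\in A_Y^{\rm op}}F(Y').\tag{3}$$
The same formula holds for presheaves of spectra. Indeed, it holds for suspension spectra, and both the formula and invariance are compatible with colimits and shifts.

Call a presheaf of spectra $F$ *acyclic* if $LF=0$. Equivalently, every map from $F$ to an invariant presheaf of spectra is null. Acyclic presheaves are closed under colimits, shifts and extensions.

**Lemma 3.** *A presheaf of spectra that vanishes on snc pairs is acyclic.*

*Proof.* It suffices to show that its localization at log blow-ups alone vanishes. For this class, the index category in (3) is a filtered preorder, since maps over $Y$ are determined on $Y^\circ$. By (R2), the snc pairs are cofinal in it. ∎

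Let $\mathrm{LR}_s$ be the category of pairs $(Y,b)$ with $b\in\operatorname{Div}(Y)^s$. A morphism $(Y_1,b_1)\to(Y_2,b_2)$ is a map $f$ with $f^*b_2=b_1$. For a presheaf of spectra $\Psi$ on $\mathrm{LR}_s$, put
$$\Psi_!(Y)=\bigoplus_{b\in\operatorname{Div}(Y)^s}\Psi(Y,b).$$
A map $\Psi_!\to E$ is the same as a map $\Psi(Y,b)\to E(Y)$ natural in $(Y,b)$.

**Lemma 4 (contraction).** *Suppose that*

1. *$\Psi(Y,0)=0$ for all $Y$;*
2. *there is a map $h:\Psi(Y,b'+b'')\to\Psi(Y,b'')$, natural on $\mathrm{LR}_{2s}$, whose restriction to $b'=0$ is naturally homotopic to the identity.*

*Then $\Psi_!$ is acyclic.*

*Proof.* Let $E$ be invariant and let $\phi:\Psi(Y,b)\to E(Y)$ be natural. Let $\pi:C\to Y$ be the fibre product of the curves $C(Y,b_1),\dots,C(Y,b_s)$. It is a composite of elementary maps. It has sections $\sigma_0,\sigma_1$ and a decomposition $\pi^*b=b'+b''$, all natural in $(Y,b)$. Consider the natural map
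$$H:\Psi(Y,b)\xrightarrow{\pi^*}\Psi(C,b'+b'')\xrightarrow{h}\Psi(C,b'')\xrightarrow{\phi}E(C).$$
Both $\sigma_0^*$ and $\sigma_1^*$ are left inverse to the equivalence $\pi^*:E(Y)\to E(C)$, so $\sigma_0^*H\simeq\sigma_1^*H$. By (2) and naturality, $\sigma_1^*H\simeq\phi$, while $\sigma_0^*H$ factors through $\Psi(Y,0)=0$. Hence $\phi\simeq0$. ∎

## 3. Proof of Theorem 2

Put $N(Y)=\operatorname{fib}(K(\underline Y)\to K(Y^\circ))$. We will show that $N$ is acyclic.

For an snc pair, $N$ is built from the $K$-theories of the boundary strata, and Lemma 4 contracts each of these. However, this decomposition is not functorial for all log morphisms. We deal with that by a Kan extension from stacks.

### Step 1. Marked stacks

A *marked stack* $(X,D)$ is a noetherian algebraic stack with a finite tuple $D=(D_1,\dots,D_r)$ of effective Cartier divisors, possibly empty. A morphism $(V,b)\to(X,D)$, where $b$ has length $s$, is a map $f$ together with an $r\times s$ matrix $\theta$ over $\mathbb N$ such that $f^{-1}D=\theta b$ as tuples of closed substacks.

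Call this category $\mathcal T$. Let $\mathcal T_r$ be the subcategory with tuples of length $r$ and $\theta=\mathrm{id}$. With $\mathcal A=[\mathbb A^1/\mathbb G_m]$, a tuple of length $r$ defines a map to $\mathcal A^r$, and morphisms in $\mathcal T_r$ are exactly morphisms over $\mathcal A^r$.

Let $\mathcal S\subset\mathcal T$ and $\mathcal S_r\subset\mathcal T_r$ be the full subcategories where $X$ is regular and every $D_I=\bigcap_{a\in I}D_a$ is empty or regular of pure codimension $|I|$.

An $r\times s$ matrix $\theta$ gives a monomial map $\mathcal A^s\to\mathcal A^r$. Put $\theta^*X=X\times_{\mathcal A^r}\mathcal A^s$.

**Lemma 5.** *If $(X,D)\in\mathcal S_r$, then $\theta^*X\in\mathcal S_s$.*

*Proof.* Smooth locally, write $X=\operatorname{Spec}R$ and $D_a=(t_a)$. A smooth cover of $\theta^*X$ is the closed subscheme of the regular scheme $\operatorname{Spec}R[z_1,\dots,z_s,u_1^{\pm1},\dots,u_r^{\pm1}]$ defined by
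$$g_a=t_a-u_a\prod_cz_c^{\theta_{ac}},\qquad 1\le a\le r.$$
At a point of this subscheme, let $I$ index the $t_a$ that vanish and $J$ the $z_c$ that vanish. Work modulo $(z_c)_{c\in J}$. For $a\in I$, the monomial vanishes and $g_a$ becomes $t_a$. For $a\notin I$, the monomial is a unit and $g_a$ eliminates the variable $u_a$.

The $r+|J|$ elements $g_a$ and $(z_c)_{c\in J}$ therefore define a regular quotient of codimension $r+|J|$. So they are part of a regular system of parameters, which proves the lemma. ∎

Define $N(X,D)=\operatorname{fib}(K(X)\to K(X\setminus\bigcup D_a))$, a presheaf on $\mathcal T$. Let $N^\sharp$ be the left Kan extension of its restriction to $\mathcal S$:
$$N^\sharp(V,b)=\operatorname*{colim}_{(V,b)\to(X,D)\in\mathcal S}N(X,D).$$
The natural map $N^\sharp\to N$ is an equivalence on $\mathcal S$.

Among the arrows $(V,b)\to(X,D)$, those with $\theta=\mathrm{id}$ form a full subcategory. By Lemma 5, its inclusion has the right adjoint $(X,\theta)\mapsto\theta^*X$. So this subcategory computes the same colimit. In other words,
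$$N^\sharp|_{\mathcal T_r}\text{ is the left Kan extension of }N|_{\mathcal S_r}.\tag{4}$$

### Step 2. Dévissage

On a regular noetherian stack, the perfect complexes are the bounded complexes with coherent cohomology. By the theorem of the heart [Ba], their $K$-theory is that of coherent sheaves. Thus Quillen's localization and dévissage theorems apply.

For $(X,D)\in\mathcal S_r$ and disjoint subsets $I,J\subset\{1,\dots,r\}$, put $K_{I,J}=K(D_I\setminus\bigcup_{a\in J}D_a)$. For $a\notin I\cup J$ we get fibre sequences
$$K_{I\cup\{a\},J}\to K_{I,J}\to K_{I,J\cup\{a\}}.$$
They are natural on $\mathcal S_r$. Indeed, morphisms in $\mathcal S_r$ pull the relevant Cartier divisors back to Cartier divisors, so pushforward commutes with pullback.

It follows that $N|_{\mathcal S_r}$ is built, by finitely many shifts and extensions, from the presheaves $K_I(X,D)=K(D_I)$ with $I\ne\emptyset$. By (4), $N^\sharp|_{\mathcal T_r}$ is built in the same way from their left Kan extensions $K_I^\sharp$ to $\mathcal T_r$.

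### Step 3. Contracting the strata

**Lemma 6.** *For every $r\times s$ matrix $\theta$ over $\mathbb N$, the presheaf*
$$Y\mapsto\bigoplus_{b\in\operatorname{Div}(Y)^s}N^\sharp(\underline Y,\theta b)$$
*is acyclic.*

*Proof.* By Step 2, it suffices to verify the hypotheses of Lemma 4 for $\Psi(Y,b)=K_I^\sharp(\underline Y,\theta b)$ with $I\neq\emptyset$. Since $\theta$ is additive, we may verify them for $\theta=\mathrm{id}$.

*Condition 1.* Every map $(V,0)\to(X,D)$ in $\mathcal T_r$ factors through $(X\setminus\bigcup D_a,0)$. This gives a right adjoint to the inclusion of the targets with empty divisors, so these targets compute $K_I^\sharp(V,0)$. On them $K_I=K(\emptyset)=0$.

*Condition 2.* Let $\mu:\mathcal A^{2r}\to\mathcal A^r$ be addition of divisors. For $(X,D)\in\mathcal S_r$, Lemma 5 gives $(\mu^*X,D',D'')\in\mathcal S_{2r}$, where $D'+D''$ is the pullback of $D$. Forgetting $D'$ defines a functor
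$$\delta:\mathcal S_r\to\mathcal S_r,\qquad\delta(X,D)=(\mu^*X,D'').$$
The projection $\mu^*X\to X$ maps $D''_I$ to $D_I$. This gives a natural map $\rho:K_I\to K_I\circ\delta$. The decomposition $D=0+D$ gives a natural morphism $\eta:(X,D)\to\delta(X,D)$ in $\mathcal S_r$, and $\eta^*\rho=\mathrm{id}$.

A map $g:(V,b'+b'')\to(X,D)$ in $\mathcal T_r$ lifts canonically to $\mu^*X$. Hence it gives $\tilde g:(V,b'')\to\delta(X,D)$. The functor $g\mapsto\tilde g$ and the map $\rho$ induce a map of colimits
$$h:K_I^\sharp(V,b'+b'')\to K_I^\sharp(V,b''),$$
natural in $(V,b',b'')$. When $b'=0$ we have $\tilde g=\eta g$. Then $\eta$ gives a natural homotopy from $h$ to the map induced by $\eta^*\rho=\mathrm{id}$. ∎

### Step 4. Conclusion

Let $\mathcal I_Y$ be the category of finite tuples in $\operatorname{Div}(Y)$, where a morphism $b\to b_1$ is a matrix $\theta$ over $\mathbb N$ with $b_1=\theta b$. Define a presheaf
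$$\widetilde N(Y)=\operatorname*{colim}_{b\in\mathcal I_Y^{\rm op}}N^\sharp(\underline Y,b).$$
The maps $N^\sharp(\underline Y,b)\to N(\underline Y,b)\to N(Y)$ give a map $\widetilde N\to N$.

If $Y$ is an snc pair, $\operatorname{Div}(Y)$ is free on the boundary components. The tuple of these components is then initial in $\mathcal I_Y$, and it defines an object of $\mathcal S$. So $\widetilde N(Y)\simeq N(Y)$ for snc pairs. By Lemma 3, $L\widetilde N\simeq LN$.

By the bar construction, $\widetilde N$ is the realization of a simplicial presheaf with $q$-simplices
$$Y\mapsto\bigoplus_{(\theta_1,\dots,\theta_q)}\ \bigoplus_{b\in\operatorname{Div}(Y)^s}N^\sharp(\underline Y,\theta_q\cdots\theta_1b).$$
The first sum runs over all $s$ and all chains of composable matrices starting at length $s$. Each term is acyclic by Lemma 6. Hence $LN=0$.

Since $K(Y^\circ)$ is invariant, (3) now gives, for every log regular $Y$,
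$$\operatorname*{colim}_{Y'\in A_Y^{\rm op}}K(\underline{Y'})\xrightarrow{\ \sim\ }K(Y^\circ).\tag{5}$$
The colimit is sifted and the spectra are connective. It therefore commutes with $\Omega^\infty$ and with finite products. Also $A_Y$ is unchanged on passing to $\mathcal C$. Thus $L(\mathcal K^m)\simeq(\mathcal K^\circ)^m$ on $\mathcal C$, which is Theorem 2. ∎

## 4. Syntomic cohomology is invariant

Let $\mathbb L_Y$ be Gabber's log cotangent complex over $\mathbb Z$ [Ol, §8]. It has transitivity triangles, satisfies derived base change, and agrees with the log differentials for integral log smooth maps. In a chart $P\to R$, it is an extension of $\mathbb L_{R/\mathbb Z[P]}$ by $R\otimes P^{\rm gp}$. Put $\mathrm{Hdg}^q(Y)=R\Gamma(\underline Y,\bigwedge^q\mathbb L_Y)$.

**Lemma 7.** *For an elementary map $f:Y'\to Y$, we have $\bigwedge^q\mathbb L_Y\simeq Rf_*\bigwedge^q\mathbb L_{Y'}$. If $Y$ is log smooth over $W$, the same holds for the log differentials $\Omega^q_{-/W}$.*

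*Proof.* For a log blow-up, (R3) and the description in a chart give $Lf^*\mathbb L_Y\simeq\mathbb L_{Y'}$. Apply $Rf_*\mathcal O=\mathcal O$ and the projection formula.

For a curve, $\mathbb L_{Y'/Y}$ is the line bundle $\omega_f(\infty)$, where $\omega_f$ is the dualizing sheaf. The fibres are connected of genus zero, so $Rf_*\mathcal O=\mathcal O$ and $Rf_*\mathcal O(-\infty)=0$. By duality, $Rf_*\omega_f(\infty)=0$. Now apply $Rf_*$ to the triangle
$$Lf^*\textstyle\bigwedge^q\mathbb L_Y\to\bigwedge^q\mathbb L_{Y'}\to Lf^*\bigwedge^{q-1}\mathbb L_Y\otimes\omega_f(\infty).$$
The proof for $\Omega^q_{-/W}$ is the same. ∎

**Proposition 8.** *In (FM), every $Y$ is log syntomic over $W$, and $Y\mapsto F^iR\Gamma_{\rm cr}(Y_n)$ is invariant for all $i\ge0$. Hence $E(i)$ and $E^+(i)$ are invariant.*

*Proof.* Work étale locally at a point $y$ of the special fibre, with a chart $P$ as in (R3). Choose a strict closed immersion of $Y$ into an open subscheme $V$ of $\operatorname{Spec}W[P][x_1,\dots,x_d]$. Then $V$ is log smooth over $W$.

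The map $\mathcal O_{V,y}/\mathfrak p\to\mathcal O_{Y,y}/\mathfrak p$ is a surjection of regular local rings. Lift a minimal set of generators of its kernel to elements $g_1,\dots,g_c$ of the ideal of $Y$. By (R3), $c$ is the codimension of $Y$, and the zero scheme of $g$ is log regular at $y$, of the same dimension as $Y$. Its local ring is a domain by (R1), so it equals $Y$ near $y$. Since $V$ is Cohen–Macaulay, $g$ is a regular sequence. This proves the first assertion.

Let $Y'\to Y$ be elementary. After shrinking, the ideal or divisor defining it comes from $P$. So $Y'=Y\times_VV'$ for an elementary map $\pi:V'\to V$. After shrinking again, $g$ remains regular on $V'$ along $Y'$. This follows from flatness for a curve, and from (R3) for a log blow-up.

Both $Y$ and $Y'$ are flat over $W$. So the maps from $V$ and $V'$ to $\operatorname{Spec}\mathbb Z[T_1,\dots,T_c]$ given by $g$ are flat along $Y_1$ and $Y'_1$. Let $\Gamma=(\mathbb Z/p^n)\langle T_1,\dots,T_c\rangle$ be the divided power algebra. Divided power envelopes commute with flat base change. Hence the divided power filtrations on the envelopes of $Y_n\subset V_n$ and $Y'_n\subset V'_n$ are
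$$J^{[a]}=\mathcal O_V\otimes^L_{\mathbb Z[T]}\Gamma^{[a]},\qquad J'^{[a]}=\mathcal O_{V'}\otimes^L_{\mathbb Z[T]}\Gamma^{[a]}=L\pi^*J^{[a]}.$$
Lemma 7 and the projection formula give
$$R\pi_*\big(J'^{[i-q]}\otimes\Omega^q_{V'/W}\big)\simeq J^{[i-q]}\otimes\Omega^q_{V/W}.$$
By the filtered Poincaré lemma, the de Rham complexes with these terms compute $F^iR\Gamma_{\rm cr}$. ∎

In (FM), let $j:Y^\circ[1/p]\to\underline Y$ be the inclusion, and let $\mathbb Z/p^n(i)'$ be the modified Tate twist of Fontaine–Messing. Put
$$G(i)(Y)=R\Gamma_{\text{ét}}\big(\underline Y_1,(Rj_*\mathbb Z/p^n(i)')|_{\underline Y_1}\big).$$

**Lemma 9.** *$G(i)$ is invariant.*

*Proof.* An elementary map is proper. Over $Y^\circ[1/p]$, the map of interiors is an isomorphism or the projection from an affine line. Apply proper base change and homotopy invariance of étale cohomology in characteristic zero. ∎

For (Pr) we use the following results of [BLPØ]; see also [BLMP, §1.1]. On log quasisyntomic rings,
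$$\mathbb Z_p(i)=\operatorname{fib}\big(\varphi-\mathrm{can}:\mathrm{Fil}^i_N\widehat\Delta\{i\}\to\widehat\Delta\{i\}\big),$$
where the Nygaard filtration $\mathrm{Fil}_N$ is complete. These complexes lie in nonnegative degrees, satisfy quasisyntomic descent, and are the usual ones for trivial log structure. Over a perfectoid ring $R$, each Nygaard graded piece has a natural finite filtration whose graded pieces are shifts of $p$-completed exterior powers of $\mathbb L_{-/R}$.

These results apply to the completion of a log regular $Y$. Indeed, in the notation of (R3),
$$\mathbb L_{\mathcal O_y/\mathbb Z[P]}\otimes^L k(y)\simeq\mathbb L_{(\mathcal O_y/\mathfrak p)/\mathbb Z}\otimes^L k(y).$$
The right side lies in degrees $[-1,0]$ because $\mathcal O_y/\mathfrak p$ is regular. Over a noetherian ring, Tor-amplitude can be checked at residue fields. So $\mathbb L_Y$ has Tor-amplitude in $[-1,0]$, as required.

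**Proposition 10.** *Let $Y_\bullet$ be an arrow or a commutative square of log regular schemes. If the total fibre of $\mathrm{Hdg}^q(Y_\bullet)$ vanishes for all $q$, so does that of $\mathbb Z_p(i)(Y_\bullet)$. In particular, $\mathbb Z_p(i)$ is invariant.*

*Proof.* Let $R=\mathbb Z_p[p^{1/p^\infty}]^\wedge_p$, and let $R^\bullet$ be its completed Čech nerve over $\mathbb Z_p$. By descent, completeness and the finite filtrations above, it suffices to treat the $p$-completed cohomology of $\bigwedge^a\mathbb L_{Y\otimes R^m/R}$ for all $a$ and $m$.

This cotangent complex is the direct sum of the pullbacks of $\mathbb L_Y$ and $\mathbb L_{R^m/R}$. So the cohomology in question is, naturally in $Y$, the $p$-completion of
$$\bigoplus_q\mathrm{Hdg}^q(Y)\otimes^L_{\mathbb Z}\textstyle\bigwedge^{a-q}\mathbb L_{R^m/R}.$$
Its total fibre vanishes by hypothesis. The last assertion follows from Lemma 7. ∎

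## 5. The Chern classes

Let $\mathcal C$ be the category of either setting. Write $BGL_l$ for the simplicial classifying scheme, with trivial log structure, over $W$ or $\mathbb Z$ respectively.

**Proposition 11.** *Let $E$ be an invariant Zariski sheaf of complexes on $\mathcal C$ that is uniformly bounded below. Fix $d$ and $m$. For $l$ large, restriction gives bijections*
$$\big[(\mathcal K^\circ)^m,\Omega^\infty E[d]\big]\xrightarrow{\sim}\big[\mathcal K^m,\Omega^\infty E[d]\big]\xrightarrow{\sim}\prod_{\mathbb Z^m}H^d\big((BGL_l)^m,E\big).$$

*Proof.* The first bijection is Theorem 2. The second is Gillet's method [Gi]. The map $\mathbb Z\times BGL\to\mathcal K$ is a homology isomorphism on Zariski stalks, by the plus construction. For local rings $R$, the map $H_q(GL_l(R))\to H_q(GL(R))$ is bijective for $l$ large in terms of $q$ alone [vdK]. Since $E$ is bounded below, $BGL$ may be replaced by $BGL_l$ in degree $d$. The terms of $BGL_l$ are objects of $\mathcal C$, so Yoneda's lemma finishes the proof. ∎

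This classifies all natural operations on $K(Y^\circ)$ with values in $E$. By §4, it applies to $E(i)$ and $G(i)$.

**Construction and proof of (a).** We recall the classical universal classes $x_i\in H^{2i}(BGL_l,E(i))$. In (FM), $H^{2i}((BGL_l)^m,S'_n(i))$ for $m=1,2$ is the subgroup of de Rham cohomology modulo $p^n$ on which $\varphi=p^i$, compatibly with products [N, Lemma 3.2]. The class $x_i$ is the de Rham Chern class. In (Pr), $x_i$ is the Chern class of [BL, §9.2].

Define $c_i$ to be the map corresponding under Proposition 11 to $x_i$ in every factor. Since $x_i$ vanishes at the base point, $c_i$ is pointed. Statement (a) and compatibility in $n$ follow from Proposition 11.

For a space $T$, a map $y:T\to\mathcal K^\circ(Y)$ now has Chern classes $c_i(y)\in H^{2i}(T;E(i)(Y))$. Take $T$ to be a point, a sphere or a Moore space modulo $p^n$, and evaluate on the fundamental class. This defines $c_{i,j}$ and $\bar c_{i,j}$.

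**Proof of (b).** Sum, product and $\lambda^a$ are natural operations on the $K$-theory space [GS]. Each formula in (b) is therefore an equality between two maps $(\mathcal K^\circ)^m\to\Omega^\infty E(i)[2i]$, with $m=1$ or $2$. By Proposition 11, it suffices to check it for the universal virtual bundles on $(BGL_l)^m$.

There it is the classical formula given by the splitting principle. In (FM) we check it in de Rham cohomology, using the injection above. In (Pr) we use the projective bundle and Whitney formulas of [BL, §§9.1–9.2].

**Proof of (c).** The period map $\alpha_i:S'_n(i)\to G(i)$ is functorial on fs log syntomic $W$-schemes; see [Ts, §3.1] and [N, §§2.1.4, 2.2.4]. By Proposition 8 it is defined on $\mathcal C$. The étale Chern class of $Y^\circ[1/p]$, followed by the natural map to $G(i)(Y)$, defines $c_i^{\text{ét}}$.

So $\alpha_ic_i$ and $p^ic_i^{\text{ét}}$ are both maps $\mathcal K^\circ\to\Omega^\infty G(i)[2i]$. On $BGL_l$ one has $\alpha_i(x_i)=p^ix_i^{\text{ét}}$. This is shown in the proof of [N3, Theorem 4.10] and recalled in the proof of [N, Corollary 3.11]. Proposition 11 for $G(i)$ shows that the two maps are homotopic. ∎

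## 6. Gysin sequences

We prove (d) by deformation to the normal cone, as in [Gi] and [N, §6.2]. Fix a Gysin datum $(Y,Z)$. For a presheaf of complexes $F$, put
$$F_Z(Y)=\operatorname{fib}\big(F(Y)\to F(Y\langle Z\rangle)\big).$$

Let $M$ be the blow-up of $\underline Y\times\mathbb P^1$ along $Z\times\{0\}$. Its boundary is the preimage of $\partial Y$ together with the fibre at $\infty$. The strict transform $\widetilde Z$ of $Z\times\mathbb P^1$ is the log scheme $Z\times\square$.

The exceptional divisor $q:B\to Z$ is a $\mathbb P^1$-bundle, with log structure pulled back from $Z$. It meets $\widetilde Z$ in a section, again denoted $Z$, which has the same normal bundle as $Z\subset\underline Y$. It meets the strict transform of $\underline Y\times\{0\}$ in a disjoint section $Z'$. The fibre at $1$ and the exceptional divisor give maps of Gysin data
$$(Y,Z)\xrightarrow{e_1}(M,\widetilde Z)\xleftarrow{e_0}(B,Z),\qquad e_1^*\widetilde Z=Z,\quad e_0^*\widetilde Z=Z.$$

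Zariski locally on $Z$, the log scheme $B\langle Z\rangle$ is $Z\times\square$. So for an invariant Zariski sheaf $F$,
$$q^*:F(Z)\xrightarrow{\sim}F(B\langle Z\rangle).\tag{6}$$
It follows that $F_Z(B)\to F(B)$ is split injective, and is the fibre of restriction to $Z'$. Put $\xi=c_1(\mathcal O_B(Z))$.

**Lemma 12.** *For $i\ge1$ there are equivalences*
$$\tau_Y:E^+(i-1)(Z)[-2]\to E(i)_Z(Y),\qquad\tau_B:E^+(i-1)(Z)[-2]\to E(i)_Z(B)$$
*such that*

1. *$\tau_Y^{-1}e_1^*\simeq\tau_B^{-1}e_0^*$ on $E(i)_{\widetilde Z}(M)$;*
2. *the composite of $\tau_B\omega$ with $E(i)_Z(B)\to E(i)(B)$ is $z\mapsto\xi\cdot q^*z$.*

The Gysin sequence in Theorem 1 is the one defined by $\tau_Y$. In (FM) it is the sequence of [N].

*Proof in (FM).* The residue sequences give such equivalences for $Y$, $M$ and $B$ [N, Lemma 6.1]. They commute with $e_0^*$ and $e_1^*$ [N, Lemma 6.2]. The two restrictions $E^+(i-1)(Z\times\square)\to E^+(i-1)(Z)$ agree by invariance, which gives property 1. Property 2 is the projection formula together with $\iota_!(1)=\xi$ [N, Lemmas 6.3 and 6.4]. The parts of these lemmas concerning $S'_n$ involve no constants.

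*Proof in (Pr).* We first prove purity: for $F=E(i)$, the maps
$$F_Z(Y)\xleftarrow{e_1^*}F_{\widetilde Z}(M)\xrightarrow{e_0^*}F_Z(B)\tag{7}$$
are equivalences. By Proposition 10 it suffices to treat $F=\mathrm{Hdg}^a$.

For the datum $(\mathbb A^1_{\mathbb Z},\{0\})$, the residue sequence of log forms identifies (7) with the two restrictions
$$\mathrm{Hdg}^{a-1}(Z\times\square)[-1]\to\mathrm{Hdg}^{a-1}(Z)[-1].$$
These are equivalences by Lemma 7.

In general we may work locally, and assume that $Y$ is affine and $Z$ is defined by a function $t:Y\to\mathbb A^1_{\mathbb Z}$. Each of the six log schemes involved in (7) is then $Y\times_{\mathbb A^1}V$, where $V$ is the corresponding log scheme for $(\mathbb A^1,\{0\})$. This fibre product is Tor-independent, because $V$ is flat over $\mathbb A^1$ or over its origin, and $t$ is a nonzerodivisor. The transitivity triangle gives a finite filtration of $\mathrm{Hdg}^a(Y\times_{\mathbb A^1}V)$, natural in $V$, with graded pieces
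$$\mathrm{Hdg}^b(V)\otimes^L_{\mathbb Z[t]}R\Gamma\big(Y,\textstyle\bigwedge^{a-b}\mathbb L_{Y/\mathbb A^1}\big).$$
So the general case follows from the special one.

Next we prove the projective line formula. Let
$$Q(Y)=\operatorname{cofib}\Big(E(i)(Y)\oplus E(i-1)(Y)[-2]\xrightarrow{(1,\ c_1(\mathcal O(1)))}E(i)(Y\times\mathbb P^1)\Big).$$
This is an invariant étale sheaf for which (7) consists of equivalences. It vanishes for trivial log structure by [BL, §9.1]. If it vanishes on $Y$, $Z$ and $B$, then (6) and (7) show that it vanishes on $Y\langle Z\rangle$. Induction on the number of regular divisors making up the boundary shows that $Q$ vanishes on snc pairs. By étale descent it vanishes on all normal crossings pairs.

Applying this locally on $Z$ gives
$$(q^*,\ \xi q^*):E(i)(Z)\oplus E(i-1)(Z)[-2]\xrightarrow{\sim}E(i)(B).$$
Since $\xi$ vanishes on $Z'$, the second summand is identified with $E(i)_Z(B)$. This defines $\tau_B$ and gives property 2. Define $\tau_Y$ by property 1, using (7). ∎

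**Proof of (d).** Localization identifies the fibre of $\mathcal K^\circ(Y)\to\mathcal K^\circ(Y\langle Z\rangle)$ with $\mathcal K^\circ(Z)$. Since $c_i$ is pointed and natural, it gives a map of fibre sequences, whose first component is
$$\gamma_Y:\mathcal K^\circ(Z)\to\Omega^\infty E(i)_Z(Y)[2i].$$
We likewise have $\gamma_M$ and $\gamma_B$. They commute with $e_0^*$ and $e_1^*$, by Tor-independent base change in $K$-theory.

Let $y:T\to\mathcal K^\circ(Z)$ be any map of spaces. We must show that $\tau_Y^{-1}\gamma_Y(y)=\omega P_i(y;\nu)$. Let $\tilde y$ be the pullback of $y$ to $\widetilde Z^\circ=Z^\circ\times\mathbb A^1$. Then $\gamma_M(\tilde y)$ restricts to $\gamma_Y(y)$ and to $\gamma_B(y)$. By Lemma 12(1),
$$\tau_Y^{-1}\gamma_Y(y)=\tau_B^{-1}\gamma_B(y).$$

On $B^\circ$ we have $\iota_*y=(1-[\mathcal O(-Z)])\,q^*y$. By (a) and (b), the image of $\gamma_B(y)$ in the cohomology of $B$ is therefore
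$$c_i(\iota_*y)=\xi\cdot P_i(q^*y;\xi).$$
The bundle $\mathcal O(Z)\oplus\mathcal O(Z')$ has a nowhere vanishing section, so its second Chern class is zero. Since $c_1(\mathcal O(Z'))=\xi-q^*\nu$, this says $\xi^2=\xi\cdot q^*\nu$. Hence
$$c_i(\iota_*y)=\xi\cdot q^*P_i(y;\nu).$$
By Lemma 12(2), this is also the image of $\tau_B\omega P_i(y;\nu)$. The map $E(i)_Z(B)\to E(i)(B)$ is split injective, so $\gamma_B(y)=\tau_B\omega P_i(y;\nu)$. This proves that the diagram in (d) is a map of fibre sequences.

Finally, let $T=S^j$ with $j\ge1$, and let $y$ be pointed. Then $y$ has rank zero, and products of reduced classes on $T$ vanish. So the Chern classes are additive. The formula for tensoring a class of rank zero with a line bundle is
$$c_i([\mathcal L^{-1}]y)=\sum_{a=1}^i\binom{-a}{i-a}(-\xi)^{i-a}c_a(y)=\sum_{a=1}^i\binom{i-1}{a-1}\xi^{i-a}c_a(y).$$
Subtracting this from $c_i(y)$ shows that the part of the polynomial $P_i$ that is linear in the $c_a(y)$ is
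$$-\sum_{a=1}^{i-1}\binom{i-1}{a-1}\xi^{i-1-a}c_a(y).$$
This gives (1). The same argument gives (1) for $\bar c_{i,j}$ when $j\ge3$, since the Moore space is then a suspension. Theorem 1 is proved. ∎
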